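\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\derives}{\Rightarrow^{*}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}

\title{Slice closures of indexed languages via finite substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
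Few counting properties of indexed languages are known to be decidable. An important source of such properties is a theorem of Ciobanu and Zetzsche: From an indexed grammar, one can compute a semilinear representation of the slice closure of its Parikh image. Here, the slice closure is obtained by adding $\bu+\bv+\bw$ whenever $\bu$, $\bu+\bv$, and $\bu+\bw$ are present.

We give a short proof of this theorem. We read each stack symbol as a finite substitution, so that every sentential form evaluates to a finite set of vectors. One test per production then certifies that a finite subset of the language already generates the entire slice closure. The proof needs no derivation trees, no fixpoint characterization, and no iteration over semilinear sets. It assumes only Dickson's lemma and, for writing down the output, the decidability of Presburger arithmetic.
\end{abstract}

\section{Introduction}

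In 1968, Aho~\cite{Aho} extended context-free grammars by giving each non-terminal a stack, which is copied whenever the derivation branches. The resulting \emph{indexed languages} are also the word languages of second-order recursion schemes~\cite{AMO}, which makes them a basic test case for the verification of higher-order programs.

\paragraph{Counting properties.}
The Parikh image $\Psi(L)$ of an indexed language $L$ need not be semilinear, and simple questions about it can be undecidable. For instance, no algorithm tells whether \emph{some} word of $L$ has equally many $a$'s and $b$'s~\cite{Zetzsche}. Kobayashi~\cite{Kobayashi} asked whether one can decide if \emph{every} word of $L$ does.

\paragraph{Slices.}
Ciobanu and Zetzsche~\cite{CZ} answered this question using \emph{slices}. These are the subsets of $\N^k$ that contain $\bu+\bv+\bw$ whenever they contain $\bu$, $\bu+\bv$, and $\bu+\bw$, for $\bu,\bv,\bw\in\N^k$. The notion is due to Eilenberg and Sch\"utzenberger~\cite{ES}, who showed that slices are semilinear. In particular, the least slice $\cl(K)$ that includes a set $K$, called its \emph{slice closure}, always has a semilinear representation. The main theorem of~\cite{CZ} says that for indexed languages, such a representation can be found.

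\begin{theorem}[Ciobanu \& Zetzsche]\label{main}
Given an indexed grammar for a language $L$, one can compute a semilinear representation of $\cl(\Psi(L))$.
\end{theorem}

\subsection*{Contribution}
We present a simpler proof of Theorem~\ref{main}. Everything that concerns the grammar goes into the following statement, whose algorithm handles only finite sets.

\begin{theorem}\label{finite}
Given an indexed grammar for a language $L$, one can compute a finite subset $L_0\subseteq L$ with $\cl(\Psi(L_0))=\cl(\Psi(L))$.
\end{theorem}

This is also a convenient form for applications. The solutions in $\N^k$ of a system of linear equations form a slice, so $\Psi(L)$ and $\Psi(L_0)$ satisfy the same linear equations. Thus, they have the same affine hull, and Kobayashi's problem is decided by counting letters in the words of $L_0$.

\subsection*{Key ingredients}
The only earlier proof of Theorem~\ref{main} that we know is the one in~\cite{CZ}. It describes the Parikh images of index-free sentential forms as the fixpoint of an operator, by contracting derivation trees in an induction on the stack height. It then shows that this operator preserves semilinearity, and applies it in alternation with the slice closure. A commutation lemma, proved by case analysis, justifies the alternation, and a further lemma extracts the terminal words from the result.

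\paragraph{Stacks as substitutions.}
Instead of decomposing derivations, we follow them step by step. For each non-terminal $A$ and index $f$, we choose finitely many index-free forms derivable from $Af$. This turns $f$ into a finite substitution and a stack into a composition of substitutions. Every sentential form, however high its stacks, thereby receives a finite set of vectors as its \emph{value}. We then test, for each production, whether the value of its right-hand side lies in the slice closure of the value of its left-hand side.

The point is that such an inclusion survives when we put more symbols under the stacks or add a context (Lemma~\ref{monotone}). Hence, if all tests succeed, no derivation leaves the slice closure of its initial value. The substitutions themselves stay finite and are never replaced by their closures. This is why nothing has to be commuted, and why semilinear representations are computed only once, at the very end.

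\paragraph{Earlier ideas.}
From~\cite{CZ} we keep the idea of applying slices to index-free sentential forms. Moreover, the splitting of a vector into three summands in Lemma~\ref{monotone} is the one used there for pop productions. Summarizing the effect of a stack symbol is standard for pushdown systems~\cite{BEM}, and stacks of finite substitutions are familiar from the simulation of ET0L systems by indexed grammars. For a related action of stacks on sets of non-terminals, see~\cite{MMZ}. Combining a non-effective finiteness theorem with a decidable stopping test is in the spirit of the test sets that Culik and Karhum\"aki~\cite{CK} compute for HDT0L languages. Finally, the facts about slices in Section~\ref{basics} are known~\cite{ES,Grabowski}; we prove them to keep the paper self-contained.

\subsection*{Organization}
Section~\ref{basics} contains the definitions and the classical facts about slices. Section~\ref{closures} proves Theorems~\ref{main} and~\ref{finite}.

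\section{Basic notions: Slices, generators, and grammars}\label{basics}

\paragraph{Notation.}
Let $\Sigma$ be a finite alphabet. The \emph{Parikh image} $\Psi(w)\in\N^\Sigma$ of $w\in\Sigma^*$ counts how often each letter occurs in $w$. A letter also stands for the corresponding unit vector. For sets of vectors, we write $X+Y=\{\bx+\by\mid \bx\in X,\ \by\in Y\}$. Vectors are ordered component-wise. \emph{Dickson's lemma}~\cite{Dickson} states that every subset of $\N^k$ has finitely many minimal elements.

\paragraph{Semilinear sets.}
By $\langle Q\rangle$ we denote the submonoid generated by $Q\subseteq\N^k$. A set is \emph{semilinear} if it is a finite union of sets $\bb+\langle Q\rangle$ with $Q$ finite, and a list of these pairs $(\bb,Q)$ is a \emph{semilinear representation}. Such a representation translates directly into a formula of \emph{Presburger arithmetic}, the first-order theory of $(\N,+)$, which is decidable~\cite{Presburger}.

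\paragraph{Slices and their generators.}
The set $\cl(K)$ consists of the vectors obtained from $K$ by finitely many \emph{slice operations}, each of which produces $\bu+\bv+\bw$ from $\bu$, $\bu+\bv$, and $\bu+\bw$. The three inputs of this operation lie below its output. Therefore, \emph{membership in $\cl(K)$ is decidable for finite $K$}: To test $\bx$, saturate $K$ within the finite set of vectors below $\bx$.

The defining property of a slice $Z\subseteq\N^k$ can be restated as follows: For all $\bp\in\N^k$,
\begin{equation}\label{shift}
\bu,\ \bu+\bp,\ \bx\in Z\ \text{ and }\ \bu\le\bx\quad\text{imply}\quad \bx+\bp\in Z.
\end{equation}
With a finite set $E\subseteq\N^k$, we associate the semilinear set
\[ \lin(E)=\bigcup_{\bb\in E}\bigl(\bb+\langle\{\bp\in\N^k\mid \bb+\bp\in E\}\rangle\bigr). \]
It grows with $E$, and repeated use of \eqref{shift} with $\bu=\bb$ shows $E\subseteq\lin(E)\subseteq\cl(E)$. The proof of the next theorem is a variant of the one by Ganardi et al.~\cite{GMPSZ}, which builds on~\cite{ES} and on Hirshfeld~\cite{Hirshfeld}.

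\begin{theorem}[Eilenberg \& Sch\"utzenberger]\label{es}
Every slice $Z\subseteq\N^k$ has a finite subset $E$ with $Z=\lin(E)$.
\end{theorem}
\begin{proof}
Call $(\bu,\bp)\in\N^{2k}$ an \emph{edge} if $\bp\ne\bzero$ and $\bu,\bu+\bp\in Z$. By Dickson's lemma, the second components of the minimal edges form a finite set $Q$. Sort the vectors $\bx\in Z$ into finitely many classes according to the set $Q_{\bx}=\{\bp\in Q\mid\bx+\bp\in Z\}$. Let $E$ be the union of the sets $\{\bb\}\cup(\bb+Q_{\bb})$, where $\bb$ ranges over the vectors that are minimal in their class. Then $E$ is finite, again by Dickson's lemma, and $\lin(E)\subseteq\cl(E)\subseteq Z$.

Conversely, given $\bx\in Z$, take a minimal $\bb\le\bx$ in the class of $\bx$. Let $\by$ be maximal among the vectors of $\bb+\langle Q_{\bb}\rangle\subseteq\lin(E)$ that are $\le\bx$. If $\by\ne\bx$, then $(\by,\bx-\by)$ is an edge, and thus lies above a minimal edge $(\bu,\bp)$. Since $\bu\le\by\le\bx$, property \eqref{shift} gives $\bp\in Q_{\bx}=Q_{\bb}$. As $\by+\bp\le\bx$, this contradicts the maximality of $\by$. Hence $\bx=\by\in\lin(E)$.
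\end{proof}

We need two consequences. The enumeration in the second goes back to Grabowski~\cite{Grabowski} and also appears in~\cite{CZ}.

\begin{corollary}\label{generators}\leavevmode
\begin{enumerate}
\item[(i)] Every $K\subseteq\N^k$ has a finite subset $K_0$ with $K\subseteq\cl(K_0)$.
\item[(ii)] Given a finite $K\subseteq\N^k$, one can compute a semilinear representation of $\cl(K)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $\cl(K)=\lin(E_0)$ as in Theorem~\ref{es}. For (i), let $K_0$ consist of finitely many vectors of $K$ from which slice operations produce all of $E_0$.

For (ii), enumerate the finite sets $E$ with $K\subseteq E\subseteq\cl(K)$ until $\lin(E)$ is a slice. The latter condition is a Presburger sentence, and it holds for $E=K\cup E_0$. Whenever it holds, the inclusions $K\subseteq\lin(E)\subseteq\cl(K)$ force $\lin(E)=\cl(K)$.
\end{proof}

\paragraph{Indexed languages.}
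An \emph{indexed grammar} has disjoint finite alphabets $N$ of \emph{non-terminals}, $T$ of \emph{terminals}, and $I$ of \emph{indices}, a start symbol $S\in N$, and finitely many productions. A \emph{sentential form} is a word over $NI^*\cup T$. In a letter $Ax\in NI^*$, the word $x$ is the stack of $A$, with its top on the left. We put $V=N\cup T$ and call the forms in $V^*$ \emph{index-free}. For $x\in I^*$, the form $\alpha^x$ results from $\alpha$ by appending $x$ at the bottom of every stack.

A \emph{production} is a rule $\ell\to\beta$, where $\ell\in N\cup NI$ and $\beta$ is a sentential form. This covers the productions $A\to Bf$, $Af\to B$, and $A\to w$ of~\cite{CZ}. The production permits the steps
\[ \gamma\,\ell^x\,\delta\ \Rightarrow\ \gamma\,\beta^x\,\delta \]
for all $x\in I^*$ and all sentential forms $\gamma,\delta$. The generated language is $L=\{w\in T^*\mid S\derives w\}$. Directly from the definition of a step, we get
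\begin{equation}\label{append}
\alpha\derives\beta\quad\text{implies}\quad\alpha^x\derives\beta^x .
\end{equation}

It is convenient to mark the bottom of the stack. Add a fresh index $\bot$ to $I$, and replace each production $A\to\beta$ with $A\in N$ by the productions $Af\to\beta^f$ for all $f\in I$, including $\bot$. For a form $\alpha$ of the old grammar, the successors of $\alpha^\bot$ in the new grammar are exactly the forms $\beta^\bot$ with $\alpha\Rightarrow\beta$ in the old one. Moreover, $\beta^\bot$ is index-free if and only if $\beta\in T^*$. We may therefore assume that
\begin{equation}\label{normal}
\text{all productions have the shape $Af\to\beta$,}\quad\text{and}\quad L=\{w\in V^*\mid S\bot\derives w\}.
\end{equation}

\section{Slice closures from finite substitutions}\label{closures}

Throughout this section, we work with a grammar satisfying \eqref{normal}. We regard $\N^T$ as a subset of $\N^V$, which does not affect slice closures of subsets of $\N^T$. For a sentential form $\alpha$, let
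\[ \Delta(\alpha)=\{\Psi(w)\mid w\in V^*,\ \alpha\derives w\}\subseteq\N^V. \]
Thus, $\Delta(S\bot)=\Psi(L)$.

\subsection{Stacks as substitutions}

A \emph{substitution} is a map $\sigma$ from $\N^V$ to subsets of $\N^V$ such that
\[ \sigma(\bzero)=\{\bzero\},\qquad \sigma(\bu+\bv)=\sigma(\bu)+\sigma(\bv),\qquad \sigma(a)=\{a\}\ \text{ for $a\in T$}. \]
It is determined by the sets $\sigma(A)$ for $A\in N$, which can be arbitrary (even empty): Each occurrence of $A$ is replaced, independently of the others, by a vector from $\sigma(A)$. For a set $X$, put $\sigma(X)=\bigcup_{\bx\in X}\sigma(\bx)$. Then $\sigma(X+Y)=\sigma(X)+\sigma(Y)$, so compositions of substitutions are substitutions.

\paragraph{Summaries and values.}
A \emph{summary} $F$ consists of a finite set $F_{Af}\subseteq\Delta(Af)$ for each $A\in N$ and $f\in I$. It assigns to each index $f$ the substitution $\sigma_f$ with $\sigma_f(A)=F_{Af}$. To a stack $x=f_1\cdots f_m$, it assigns $\sigma_x=\sigma_{f_m}\circ\cdots\circ\sigma_{f_1}$, where $\sigma_\varepsilon(\bu)=\{\bu\}$. The \emph{value} $\val{\alpha}\subseteq\N^V$ of a sentential form under $F$ is defined by
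\[ \val{\varepsilon}=\{\bzero\},\qquad \val{a}=\{a\},\qquad \val{Ax}=\sigma_x(A),\qquad \val{\alpha\beta}=\val{\alpha}+\val{\beta}. \]
Values are finite sets that can be computed from $F$. We have $\val{Af}=F_{Af}$, and $\val{w}=\{\Psi(w)\}$ for $w\in V^*$. Furthermore,
\begin{equation}\label{value}
\val{\alpha^x}=\sigma_x(\val{\alpha}).
\end{equation}
Indeed, both sides turn concatenation into sums, both are $\{a\}$ for a terminal $\alpha=a$, and both are $\sigma_x(\sigma_y(A))$ for $\alpha=Ay$.

We call the summary \emph{stable} if
\[ \val{\beta}\subseteq\cl(\val{Af})\qquad\text{for every production $Af\to\beta$}. \]
Stability is decidable, since it amounts to finitely many membership tests in slice closures of finite sets.

\begin{example}
Starting from $S\bot$, the productions
\[ S\bot\to Sf\bot,\qquad Sf\to Sff,\qquad Sf\to AA,\qquad Af\to AA,\qquad A\bot\to ab \]
generate $L=\{(ab)^{2^n}\mid n\ge1\}$. Consider the summary
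\[ F_{S\bot}=\{2a+2b,\ 4a+4b\},\quad F_{Sf}=\{2A,4A\},\quad F_{Af}=\{2A\},\quad F_{A\bot}=\{a+b\}. \]
For the second production, we find $\val{Sff}=\sigma_f(\{2A,4A\})=\{4A,8A\}$, which lies in $\cl(F_{Sf})=\{2A,4A,6A,\ldots\}$. The other four productions pass the test even without taking the closure. The summary is therefore stable, and Proposition~\ref{correct} below yields $\cl(\Psi(L))=\{2m(a+b)\mid m\ge1\}$.
\end{example}

\subsection{Computing slice closures}

Let $F^{(n)}$ be the summary in which $F^{(n)}_{Af}$ contains the Parikh images of the index-free forms derivable from $Af$ in at most $n$ steps. It is finite and computable, because a sentential form has only finitely many successors. We will show the following.

\begin{proposition}\label{correct}
If $F$ is a stable summary, then $\cl(F_{S\bot})=\cl(\Psi(L))$.
\end{proposition}

\begin{proposition}\label{terminates}
The summary $F^{(n)}$ is stable for all sufficiently large $n$.
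\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{finite}]
Compute $F^{(n)}$ for $n=0,1,2,\ldots$ until it is stable. This search ends by Proposition~\ref{terminates}. Let $L_0\subseteq L$ be the set of words derivable from $S\bot$ in at most $n$ steps. Then $\Psi(L_0)=F^{(n)}_{S\bot}$, so Proposition~\ref{correct} gives $\cl(\Psi(L_0))=\cl(\Psi(L))$. This proves Theorem~\ref{finite}. Theorem~\ref{main} follows by applying Corollary~\ref{generators}(ii) to $\Psi(L_0)$.
\end{proof}

Each of the two propositions rests on one lemma.

\paragraph{Stable summaries suffice.}
The first lemma says that inclusions up to slice closure are preserved by substitutions and sums.

\begin{lemma}\label{monotone}
Let $\sigma$ be a substitution and $C,X,Y\subseteq\N^V$. If $X\subseteq\cl(Y)$, then $C+\sigma(X)\subseteq\cl(C+\sigma(Y))$.
\end{lemma}
\begin{proof}
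Let $Z=\cl(C+\sigma(Y))$ and $U=\{\bu\in\N^V\mid C+\sigma(\bu)\subseteq Z\}$. We want $X\subseteq U$. Since $Y\subseteq U$, it suffices to show that $U$ is a slice. Suppose $\bu,\bu+\bv,\bu+\bw\in U$. An element of $C+\sigma(\bu+\bv+\bw)$ has the form $\bz+\bv'+\bw'$ with $\bz\in C+\sigma(\bu)$, $\bv'\in\sigma(\bv)$, and $\bw'\in\sigma(\bw)$. By assumption, $\bz$, $\bz+\bv'$, and $\bz+\bw'$ belong to the slice $Z$, and hence so does $\bz+\bv'+\bw'$. Thus, $\bu+\bv+\bw\in U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{correct}]
Consider a step $\alpha\Rightarrow\alpha'$ using the production $Af\to\beta$, say $\alpha=\gamma\,(Af)^x\,\delta$ and $\alpha'=\gamma\,\beta^x\,\delta$. Put $C=\val{\gamma}+\val{\delta}$. By \eqref{value}, stability, and Lemma~\ref{monotone}, we have
\[ \val{\alpha'}=C+\sigma_x(\val{\beta})\ \subseteq\ \cl\bigl(C+\sigma_x(\val{Af})\bigr)=\cl(\val{\alpha}). \]
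Hence, the slice closure of the value can only shrink along a derivation. For $w\in L$, this gives $\{\Psi(w)\}=\val{w}\subseteq\cl(\val{S\bot})=\cl(F_{S\bot})$. Conversely, $F_{S\bot}\subseteq\Delta(S\bot)=\Psi(L)$ holds for every summary.
\end{proof}

\paragraph{Stable summaries exist.}
The second lemma says that values contain only derivable vectors.

\begin{lemma}\label{derivable}
For every summary and every sentential form $\alpha$, we have $\val{\alpha}\subseteq\Delta(\alpha)$.
\end{lemma}
\begin{proof}
The claim is trivial for index-free $\alpha$. Since $\Delta(\alpha)+\Delta(\beta)\subseteq\Delta(\alpha\beta)$, it remains to treat a single non-terminal with a non-empty stack, which we do by induction on the length of the stack. Let $\bv\in\val{Axf}=\sigma_f(\val{Ax})$. As $\val{Ax}\subseteq\Delta(Ax)$, there is a $w\in V^*$ with $Ax\derives w$ and $\bv\in\sigma_f(\Psi(w))$. So $\bv$ is the sum of the terminals in $w$ and of one vector from $F_{Bf}\subseteq\Delta(Bf)$ for each occurrence of a non-terminal $B$ in $w$. This shows $\bv\in\Delta(w^f)$. By \eqref{append}, we have $Axf\derives w^f$, and thus $\bv\in\Delta(Axf)$.
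\end{proof}

\begin{proof}[Proof of Proposition~\ref{terminates}]
Each $\Delta(Af)$ is the increasing union of the sets $F^{(n)}_{Af}$. By Corollary~\ref{generators}(i), we thus have $\Delta(Af)\subseteq\cl(F^{(n)}_{Af})$ for all of the finitely many pairs $(A,f)$, once $n$ is large enough. Taking values under such an $F^{(n)}$, Lemma~\ref{derivable} yields for every production $Af\to\beta$ that
\[ \val{\beta}\subseteq\Delta(\beta)\subseteq\Delta(Af)\subseteq\cl(F^{(n)}_{Af})=\cl(\val{Af}).\qedhere \]
\end{proof}

\section{Conclusion}

To compute the slice closure of an indexed language, it is enough to list short derivations until each production passes one finite test. The proof of Theorem~\ref{finite} uses three properties of the closure operator $\cl$: Every set has a finite generating subset, membership in the closure of a finite set is decidable, and Lemma~\ref{monotone} holds. It would be interesting to find finer closure operators with these properties.

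Like the original proof, ours comes without a complexity bound. For Theorem~\ref{finite}, the question raised in~\cite{CZ} now takes a concrete form: How large is the least $n$ for which $F^{(n)}$ is stable?

\end{document}
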